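\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\reg}{^\times}
\newcommand{\im}{\operatorname{im}}

\begin{document}

\title[Independent resolutions: a short proof]{Independent resolutions for totally disconnected dynamical systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the criterion of Li and Norling for a totally disconnected dynamical system to have an independent resolution of finite length. The relations at each stage of the resolution are written as instances of the Peiffer identity, and exactness then follows in a few lines. One argument covers both the algebraic and the C*-algebraic case, and one of the original hypotheses is never used.
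\end{abstract}

\maketitle

\setlength{\parindent}{0pt} \setlength{\parskip}{0.3cm}

\section{Introduction}

Many C*-algebras arise as crossed products of totally disconnected dynamical systems, and one would like to read off their K-theory from the dynamics. Cuntz, Echterhoff and Li \cite{CEL} showed how to do this if the group satisfies the Baum--Connes conjecture with coefficients and the algebra of functions on the space is, equivariantly, the C*-algebra of a semilattice. In general, that algebra is only a quotient of the C*-algebra of a semilattice. Li and Norling \cite{LN1,LN2} therefore introduced independent resolutions, which are equivariant resolutions by semilattice algebras. For exact groups, a resolution of finite length links the K-theory of the crossed product to the formula of \cite{CEL} through finitely many six-term sequences.

The main result of \cite{LN2}, Theorem~3.3 there, provides such resolutions. Suppose that the quotient is defined by relations $e = \bigvee \cR$, where $\cR$ is a finite cover of the idempotent $e$, and that at most $n$ covers are used for each $e$. If the covers satisfy three conditions (i), (ii) and (iii), then there is a resolution of length at most $n$. Conditions (i) and (iii) express compatibility with multiplication and with the group action, while (ii) restricts the products of idempotents taken from different covers. Our aim is to give a simpler proof of this theorem.

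The original proof is spread over both papers. In \cite[\S~4]{LN1}, a new semilattice with new covers is built from the given ones, the three conditions are verified for the new data by case distinctions and inductions, and the construction is iterated to give an exact sequence of rings. In \cite[\S~3]{LN2}, exactness is transferred to C*-algebras by orthogonalizing finite sets of projections. More recently, Li and Miller \cite[Theorem~3.15]{LM} constructed independent resolutions for inverse semigroups acting on locally finite weak semilattices. Their exactness argument works within finite subsets and rewrites linear combinations in terms of strictly smaller elements. It already dispenses with the strong assumptions of \cite{LN1,LN2}, so we claim no novelty for dropping (ii). We do not treat their more general setting.

We keep the construction of Li and Norling and change the reason why it works. Let $E'$ be the semilattice generated by the idempotents $e - \bigvee \cR$, and let $\pi$ be the canonical map from the ring of $E'$ to the ring of $E$. The latter ring acts on the former. We observe that the new covers impose exactly the identity
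\[
  \pi(x) \cdot y = xy .
\]
This is the Peiffer identity, known from Whitehead's crossed modules \cite{Wh} and their version for commutative algebras \cite{Por}. Its standard consequence is that the kernel of $\pi$ annihilates everything. In a ring generated by commuting idempotents, only zero can do that. So the new covers account for the whole kernel, which is the required exactness. The same lines apply to C*-algebras, so no transfer step is needed. Moreover, written in this form, the new relations are visibly stable under multiplication. What remains is to count them.

The entire proof is contained in \S~\ref{sec-proof} and uses no result from the papers above. We also check that it yields the same resolution as \cite{LN1,LN2}. Two short examples illustrate the construction and show that the bound on the length is attained.

\section{Independent resolutions}

A semilattice $E$ is a commutative semigroup of idempotents, always with a zero. We put $E\reg = E \setminus \{0\}$, and $f \leq e$ means $fe = f$. A $\Gamma$-semilattice carries an action $\tau$ of the group $\Gamma$ by automorphisms.

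Two algebras are attached to $E$. The ring $\Zz_0[E]$ has $\Zz$-basis $E\reg$ and the multiplication of $E$, with the zero of $E$ identified with the zero of the ring. The C*-algebra $C^*_u(E)$ is universal for representations of $E$ by projections which send $0$ to $0$. The canonical ring homomorphism $\Zz_0[E] \to C^*_u(E)$ takes idempotents to projections, and we suppress it from the notation.

To treat both cases at once, let $A(\,\cdot\,)$ stand either for $\Zz_0[\,\cdot\,]$ throughout or for $C^*_u(\,\cdot\,)$ throughout. In the second case, homomorphisms are $*$-homomorphisms, and spans and ideals are closed. Thus $A(E)$ is commutative and spanned by $E$, and a multiplicative, zero-preserving map from $E$ to the idempotents of a ring (the projections of a C*-algebra) extends uniquely to a homomorphism on $A(E)$. We write $\langle P \rangle$ for the ideal generated by $P$.

Following \cite{LN1,LN2}, an independent resolution of $\Gamma \curvearrowright D$ is a $\Gamma$-equivariant exact sequence
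\[
  \dotso \to A(E_2) \to A(E_1) \to A(E_0) \to D \to 0
\]
in which the $E_k$ are $\Gamma$-semilattices. It is called algebraic if $A = \Zz_0[\,\cdot\,]$. Its length is the least $n \geq 0$ with $E_{n+1} = \{0\}$, or $\infty$ if there is no such $n$.

\section{From relations to independent resolutions}
\label{sec-proof}

For a finite subset $F$ of a semilattice $E$, let $\bigvee F \in \Zz_0[E]$ be its join, formed using $x \vee y = x + y - xy$ and $\bigvee \emptyset = 0$. If all elements of $F$ lie below $e \in E\reg$, then
\[
  e - \bigvee F = e \prod_{f \in F} (e - f)
\]
is an idempotent. It vanishes if $e \in F$. Otherwise, it is $e$ plus a linear combination of strictly smaller elements, and we call it a \emph{relation at $e$}. So a relation is non-zero and determines $e$. Note that $e$ itself is a relation at $e$. The formula $(d - \bigvee G)(e - \bigvee F) = de - \bigvee (eG \cup dF)$ shows:
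\begin{equation}
\label{product}
  \text{a relation at $d$ times a relation at $e$ is $0$ or a relation at $de$.}
\end{equation}

\begin{definition}
A system of relations on $E$ is a set $P$ of relations such that $EP \subseteq P \cup \{0\}$. We write $P(e)$ for the set of relations at $e$ which belong to $P$.
\end{definition}

Given such a system, let $E' \subseteq \Zz_0[E]$ consist of $0$ and all products of one or more elements of $P$. This is a semilattice, and $EE' \subseteq E'$. For $p \in E'$, we write $[p]$ for the corresponding generator of $A(E')$, to distinguish it from $p \in A(E)$. The universal property gives homomorphisms
\begin{align*}
  \pi &\colon A(E') \to A(E), & [q] &\mapsto q, \\
  \mu_p &\colon A(E) \to A(E'), & e &\mapsto [ep] \qquad (p \in E').
\end{align*}
Their C*-algebraic versions are compatible with their integral versions, as one sees on generators. Set
\[
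  \rho(p,r) = \mu_p(r) - [pr] \in \Zz_0[E'] \qquad (p \in E', \ r \in P \cup \{0\}),
\]
and let $P'$ be the set of all non-zero elements $\rho(p,r)$.

\begin{lemma}
\label{exact}
We have $\im \pi = \langle P \rangle$ and $\ker \pi = \langle P' \rangle$.
\end{lemma}
\begin{proof}
The image of $\pi$ is the span of $E'$. This is an ideal because $EE' \subseteq E'$, so it equals $\langle P \rangle$.

Put $J = \langle P' \rangle$. Since $\pi(\mu_p(a)) = ap$ for all $a \in A(E)$, we have $J \subseteq \ker \pi$. For the converse, fix $p \in E'$ and consider the two homomorphisms
\[
  A(E') \to A(E')/J, \qquad x \mapsto \mu_p(\pi(x)) + J \quad \text{and} \quad x \mapsto [p]x + J .
\]
By the definition of $P'$, they agree on the elements $[r]$ with $r \in P$. These generate $A(E')$, so the two homomorphisms are equal. Hence if $\pi(x) = 0$, then $[p]x \in J$ for every $p \in E'$, and so $yx \in J$ for every $y \in A(E')$. In the algebraic case, take for $y$ the join of the basis elements occurring in $x$, so that $yx = x$. In the C*-algebraic case, take $y = x^*$. Either way, $x \in J$.
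\end{proof}

\begin{lemma}
\label{count}
$P'$ is a system of relations on $E'$. If $n \geq 1$ is an integer with $|P(e)| \leq n$ for all $e \in E\reg$, then $|P'(q)| \leq n-1$ for all $q \in (E')\reg$.
\end{lemma}
\begin{proof}
For $p, q \in E'$, we have $[q]\mu_p(a) = \mu_{qp}(a)$, first for $a \in E$ and then by linearity. Therefore
\begin{equation}
\label{stable}
  [q] \, \rho(p,r) = \rho(qp,r),
\end{equation}
so $P' \cup \{0\}$ is stable under multiplication by $E'$. Next, let $r = e - \bigvee F \in P(e)$. Then $\mu_p(r) = [ep] - \bigvee_{f \in F} [fp]$, and $[pr]$ is orthogonal to each $[fp]$ because $rf = 0$. Thus
\begin{equation}
\label{cover}
  \rho(p,r) = [ep] - \Big( [pr] \vee \bigvee_{f \in F} [fp] \Big),
\end{equation}
which is $0$ or a relation at $ep$. This proves the first claim.

Now fix $q \in (E')\reg$, say $q = r_1 \dotsm r_m$ with $r_i \in P(e_i)$. By \eqref{product}, $q$ is a relation at $c = e_1 \dotsm e_m$. Suppose that $\rho(p,r) \in P'(q)$, where $r \in P(e)$. Then $q = ep$, and \eqref{stable} together with $cq = q$ gives
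\[
  \rho(p,r) = [q] \, \rho(p,r) = \rho(q,r) = \rho(q,cr).
\]
In particular $cr \neq 0$, so $cr \in P(ce)$. Also $ce = c$, because $q = eq$ is a relation both at $c$ and at $ce$. We have shown that
\begin{equation}
\label{list}
  P'(q) \subseteq \{ \rho(q,s) : s \in P(c) \}.
\end{equation}
Finally, $s = cr_1$ satisfies $qs = q$. Hence $s \in P(c)$, and $\rho(q,s) = 0$ by \eqref{cover}. So $|P'(q)| \leq n-1$.
\end{proof}

We come to the theorem. A finite cover for $e \in E\reg$, in the sense of \cite{Exel}, is a finite set $\cR \subseteq E\reg$ of elements below $e$ such that no non-zero $d \leq e$ is orthogonal to all of $\cR$. We write $(d \cdot \cR)\reg = \{ df : f \in \cR \} \setminus \{0\}$. Let $E$ be a $\Gamma$-semilattice, and suppose that a set $\sR(e)$ of finite covers is given for each $e \in E\reg$. Let $I_{\Zz} \triangleleft \Zz_0[E]$ and $I \triangleleft C^*_u(E)$ be the ideals generated by all $e - \bigvee \cR$ with $e \in E\reg$ and $\cR \in \sR(e)$. The conditions below carry the labels they have in \cite[Theorem~3.3]{LN2}. Condition (ii) of that theorem is not assumed.

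\begin{theorem}
\label{main}
Suppose that
\begin{enumerate}
\item[(i)] whenever $d, e \in E\reg$, $de \neq 0$ and $\cR \in \sR(e)$, the set $(d \cdot \cR)\reg$ contains $de$ or belongs to $\sR(de)$;
\item[(iii)] $\tau_g(\sR(e)) = \sR(\tau_g(e))$ for all $g \in \Gamma$ and $e \in E\reg$.
\end{enumerate}
Then there are $\Gamma$-semilattices $E_0 = E, E_1, E_2, \dotsc$ with $E_{k+1} \subseteq \Zz_0[E_k]$ such that these inclusions induce independent resolutions
\begin{gather*}
  \dotso \to \Zz_0[E_2] \to \Zz_0[E_1] \to \Zz_0[E] \to \Zz_0[E]/I_{\Zz} \to 0, \\
  \dotso \to C^*_u(E_2) \to C^*_u(E_1) \to C^*_u(E) \to C^*_u(E)/I \to 0.
\end{gather*}
If moreover
\begin{enumerate}
\item[(iv)] $n = \sup_{e \in E\reg} |\sR(e)|$ is finite,
\end{enumerate}
then both resolutions have length at most $n$.
\end{theorem}
\begin{proof}
Let $P_0$ be the set of non-zero elements $e - \bigvee \cR$ with $e \in E\reg$ and $\cR \in \sR(e)$. It generates $I_{\Zz}$ and $I$, and $|P_0(e)| \leq |\sR(e)|$. Since $d(e - \bigvee \cR) = de - \bigvee (d \cdot \cR)\reg$, condition (i) shows that $P_0$ is a system of relations. By Lemma~\ref{count}, we can define recursively
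\[
  E_{k+1} = E_k', \qquad P_{k+1} = P_k',
\]
with homomorphisms $\pi_{k+1} \colon A(E_{k+1}) \to A(E_k)$. Lemma~\ref{exact} gives $\im \pi_1 = \langle P_0 \rangle$ and $\ker \pi_k = \langle P_k \rangle = \im \pi_{k+1}$ for $k \geq 1$. So both sequences are exact.

By (iii), $P_0$ is $\Gamma$-invariant. If $\Gamma$ acts on $E_k$ and preserves $P_k$, then its action on $\Zz_0[E_k]$ restricts to $E_{k+1}$ and makes $\pi_{k+1}$ equivariant. It also preserves $P_{k+1}$, because $\tau_g(\rho(p,r)) = \rho(\tau_g(p),\tau_g(r))$. So both sequences are equivariant.

Under (iv), Lemma~\ref{count} gives $|P_k(q)| \leq n-k$ for all $q \in E_k\reg$ and $0 \leq k \leq n$. Hence $P_n = \emptyset$ and $E_{n+1} = \{0\}$.
\end{proof}

\begin{remark}
When (ii) holds as well, these are the very resolutions of \cite[Theorem~4.11]{LN1} and \cite[Theorem~3.3]{LN2}. Those are obtained by iterating the following step. The new semilattice consists of $0$ and the products $q = \prod_{\cR \in \sS} (e - \bigvee \cR)$, where $\sS \subseteq \sR(e)$ is finite and non-empty. For each $\cR \in \sR(e) \setminus \sS$, the element $q$ receives the cover formed by the non-zero elements among $q(e - \bigvee \cR)$ and $fq$, $f \in \cR$.

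This semilattice is our $E_1$: in the notation of the proof of Lemma~\ref{count}, $q = \prod_i (cr_i)$ with $cr_i \in P_0(c)$. By \eqref{cover}, the relation defined by the cover above is $\rho(q, e - \bigvee \cR)$, and this element vanishes for $\cR \in \sS$. By \eqref{list}, the non-zero relations defined by the new covers therefore make up exactly $P_1$. The same comparison applies at every stage.
\end{remark}

\section{Examples}

\subsection{Two covers for each idempotent}

Suppose that $P_0(e) = \{r_1, r_2\}$, where $r_i = e - \sum_{f \in \cR_i} f$ and each $\cR_i$ consists of pairwise orthogonal idempotents. The relations at $e$ which belong to $E_1$ are $r_1$, $r_2$ and $r_1 r_2$. By \eqref{cover} and \eqref{list}, the only possible elements of $P_1$ at $r_1$ and at $r_2$ are
\[
  [r_1] - [r_1 r_2] - \sum_{f \in \cR_2} [f r_1]
  \qquad \text{and} \qquad
  [r_2] - [r_1 r_2] - \sum_{f \in \cR_1} [f r_2],
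\]
respectively, and there is none at $r_1 r_2$. This is the shape of the elements of $E_2$ used for one dimensional tilings in \cite[\S~6.2]{LN2}.

\subsection{Free abelian groups}

The bound in Theorem~\ref{main} is attained for every $n \geq 1$. Let $\Gamma = \Zz^n$, with standard basis $\delta_1, \dotsc, \delta_n$. It acts by translation on the semilattice $E$ formed, under intersection, by $\emptyset$ and the sets $e_v = v + \Nz^n$, $v \in \Zz^n$. Put
\[
  \sR(e_v) = \{ \{ e_{v + \delta_i} \} : 1 \leq i \leq n \}.
\]
Condition (iii) is clear. If $e_w e_v = e_u$, then $e_w e_{v+\delta_i}$ is $e_u$ or $e_{u+\delta_i}$, so (i) holds. The quotient $\Zz_0[E]/I_{\Zz}$ is the trivial module $\Zz$.

Each element of $E_{k+1}\reg$ is a relation at a unique element of $E_k\reg$, and this defines an equivariant map $E_{k+1}\reg \to E_k\reg$. Since $\Gamma$ acts freely on $E\reg$, it acts freely on every $E_k\reg$. So Theorem~\ref{main} gives a free resolution of $\Zz$ over $\Zz\Gamma$ of length at most $n$. As $H_n(\Zz^n,\Zz) \neq 0$, its length is exactly $n$.

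\end{document}
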